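\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Nn}{\mathbb N}
\newcommand{\Zz}{\mathbb Z}
\newcommand{\Rr}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\dn}{{\downarrow}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\DeclareMathOperator{\ot}{o}
\DeclareMathOperator{\wdt}{wd}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\wt}{wt}
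\DeclareMathOperator{\Ant}{Ant}
\numberwithin{equation}{section}

\title{Ordinal Invariants of Sets of Monomial Ideals and Final Segments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the maximal order type and the width of the set of final segments of any finite product of ordinals, and of every ordered set obtained from it by passing to final segments repeatedly. For $\Nn^m$ the first step gives the set of monomial ideals, whose maximal order type was bounded by Aschenbrenner and Pong and computed by Altman and Weiermann. We also compute both invariants for the monomial ideals of affine monoid rings, for strongly stable ideals, and for Hilbert functions.
\end{abstract}

\maketitle

\section*{Introduction}

\noindent
Gr\"obner bases turn many finiteness questions about a polynomial ring $K[X]=K[X_1,\dots,X_m]$ over a field $K$ into questions about ordered sets. Call an ordered set \emph{Noetherian} (or well-partially-ordered) if in every infinite sequence $s_0,s_1,\dots$ of its elements we have $s_i\leq s_j$ for some $i<j$. Let $\cF(S)$ be the set of final segments of an ordered set $S$, ordered by reverse inclusion. Under divisibility, the monomials of $K[X]$ form a copy of $\Nn^m$, which is Noetherian by Dickson's Lemma. The monomial ideals form a copy of $\cF(\Nn^m)$, which is Noetherian by a theorem of Maclagan \cite{Maclagan}. All the iterates $\cF^k(\Nn^m)$ are Noetherian as well, and these higher finiteness principles have found use in integer programming \cite{AH}.

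Three ordinals measure the size of a Noetherian ordered set $S$: its \emph{height} $\hgt(S)$, its \emph{width} $\wdt(S)$, and its \emph{type} (maximal order type) $\ot(S)$. Aschenbrenner and Pong \cite{AP} found the height of $\cF(\Nn^m)$ and proved
$$\omega^{\omega^{m-1}}+1\leq\ot\bigl(\cF(\Nn^m)\bigr)\leq\omega^{(\omega+1)^{\otimes m}}.$$
Altman and Weiermann \cite{AW} closed the gap by showing that
$$\ot\bigl(\cF(\Nn^m)\bigr)=\omega^{\sigma_m}+1,\qquad\text{where }\sigma_m=\bigoplus_{j=1}^m\omega^{j-1}\binom mj.$$
They announced an extension to products of larger ordinals, which to our knowledge has not appeared. Nor are we aware of a computation of the width of $\cF(\Nn^m)$, or of the type of $\cF^k(\Nn^m)$ for $k\geq 2$. The closest results concern finitely generated initial segments. Abriola et al.\ \cite{Abriola} compute their invariants for a class of ordered sets built from multiplicatively indecomposable ordinals. For $\alpha\times\omega$ they amount to finite multisets of ordinals, treated in \cite{VRW} and \cite{Vialard-Multisets}.

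In this paper we determine the type and the width of $\cF^k(\alpha_1\times\cdots\times\alpha_m)$ for all ordinals $\alpha_1,\dots,\alpha_m$ and all $k\geq1$. The height then follows from the identity $\hgt(\cF(S))=\ot(S)+1$ of Bonnet and Pouzet \cite{BP}.

The answer involves two functions. Let $a$ be a finite tuple of ordinals with $n$ non-zero entries, and let $\abs a$ be the natural sum of its entries. Put
\begin{align*}
v(a)&=\begin{cases}
0&\text{if $n\leq1$,}\\
\abs a-1&\text{if $n\geq2$ and at most one entry is infinite,}\\
\abs a&\text{otherwise,}
\end{cases}\\
\rho(a)&=\begin{cases}
\abs a&\text{if $n\leq1$,}\\
\omega^{\abs a}&\text{if $n\geq 2$ and some entry is $\varepsilon+j$ with $\omega^\varepsilon=\varepsilon$, $j<\omega$,}\\
\omega^{v(a)}&\text{otherwise.}
\end{cases}
\end{align*}
Now let $\alpha_1,\dots,\alpha_m$ be non-zero ordinals. Set $\alpha^+=\alpha+1$ for infinite $\alpha$ and $\alpha^+=\alpha$ for finite $\alpha$, and write
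$$\alpha_i^+=\omega^{a_{i,1}}+\cdots+\omega^{a_{i,n_i}}\qquad(a_{i,1}\geq\cdots\geq a_{i,n_i}=0).$$
Let $\Pi=\prod_i\{1,\dots,n_i\}$. For $p\in\Pi$ put $a(p)=(a_{1,p_1},\dots,a_{m,p_m})$, and let $p^+\in\Pi$ arise from $p$ by adding $1$ to each $p_i$ with $a_{i,p_i}>0$. For an initial segment $\Lambda$ of $\Pi$ put
$$\Lambda^\circ=\{p\in\Lambda:p^+\notin\Lambda\},\qquad r(\Lambda)=\bigoplus_{p\in\Lambda^\circ}\rho\bigl(a(p)\bigr).$$
If each $a(p)$ with $p\in\Lambda^\circ$ has just one non-zero entry, let $v(\Lambda)$ be the value of $v$ at the tuple of these entries. Otherwise let $v(\Lambda)=r(\Lambda)$.

\begin{thmA}
For $S=\alpha_1\times\cdots\times\alpha_m$ we have
$$\ot\bigl(\cF(S)\bigr)=\max_{\cA}\bigoplus_{\Lambda\in\cA}\omega^{r(\Lambda)},\qquad
\wdt\bigl(\cF(S)\bigr)=\max_{\cA}\bigoplus_{\Lambda\in\cA}\omega^{v(\Lambda)}.$$
In the first formula $\cA$ ranges over the sets of initial segments of $\Pi$ such that $r(\Lambda)\geq r(\Lambda')$ whenever $\Lambda\subsetneq\Lambda'$ are in $\cA$. In the second it ranges over those such that, whenever $\Lambda\subsetneq\Lambda'$ are in $\cA$, we have $v(\Lambda)\geq v(\Lambda')$ and $p^+\notin\Lambda'$ for some $p\in\Lambda$.
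\end{thmA}

\noindent
Some finite enumeration is unavoidable here: if all $\alpha_i$ equal $2$, the type is the $m$-th Dedekind number.

After the preliminaries in Section~\ref{sec-prelim}, we introduce in Section~\ref{sec-cells} certain homogeneous ordered sets called \emph{cells}. Section~\ref{sec-decomp} contains our main result, Theorem~\ref{main}. It concerns an ordered set $Q$ which is decomposed into finitely many cells in a suitable way. It gives the type and the width of the set of finitely generated initial segments of $Q$, and shows that this set is again decomposed into cells, in an explicit manner. Hence the theorem can be iterated. In Section~\ref{sec-products} we deduce Theorem~A, and a finite recursion for the type and the width of $\cF^k(S)$ for every $k$ and every finite union $S$ of boxes of ordinals. For $\Nn^m$ the outcome is as follows. Here $\omega_0(\gamma)=\gamma$ and $\omega_{i+1}(\gamma)=\omega^{\omega_i(\gamma)}$.

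\begin{thmB}
Let $m\geq2$ and $k\geq1$. There is an ordinal $R_{m,k}$, computed by this recursion, such that
$$\ot\bigl(\cF^k(\Nn^m)\bigr)=\omega^{R_{m,k}}+k,\qquad\wdt\bigl(\cF^k(\Nn^m)\bigr)=\omega^{R_{m,k}}.$$
It satisfies $\omega_{k-1}(\sigma)\leq R_{m,k}<\omega_{k-1}(\sigma+1)$, where $\sigma=\bigoplus_{j=1}^m\omega^{j-1}\binom mjk^{m-j}$. Moreover
$$R_{m,1}=\sigma_m,\qquad R_{m,2}=\bigoplus_\Delta\omega^{-1+s(\Delta)}\quad\text{with } s(\Delta)=\bigoplus_{\tau\in\Delta}\sigma_{\abs\tau},$$
where $\Delta$ runs over the simplicial complexes whose vertex set is a non-empty subset of $\{1,\dots,m\}$.
\end{thmB}

\noindent
For instance, $\cF^2(\Nn^2)$ has type $\omega^{\omega^{\omega+4}+\omega+2}+2$. For $k\geq3$ we do not offer a closed expression in place of the recursion.

In Section~\ref{sec-monomial} we return to commutative algebra. The first part of the next theorem identifies the binomial coefficients in $\sigma_m$ as the face numbers of an orthant. The ordered sets in the other two parts occur in \cite{AP}.

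\begin{thmC}
Each of the following ordered sets has type $\omega^\sigma+1$ and width $\omega^\sigma$.
\begin{enumerate}
\item The set of monomial ideals of $K[M]$, where $M$ is a finitely generated submonoid of $\Zz^d$ spanning a pointed cone of dimension $d\geq2$ with $f_j$ faces of dimension $j$. Here $\sigma=\omega^{d-1}f_0+\omega^{d-2}f_1+\cdots+f_{d-1}$.
\item The set of strongly stable ideals of $K[X]$, for $m\geq2$. Here $\sigma=\omega^{m-1}+\cdots+\omega+1$.
\item The set $\cH_m$ of Hilbert functions of quotients of $K[X]$ by monomial ideals, ordered pointwise, for $m\geq2$. Here $\sigma=\omega^{m-1}+(m-1)$.
\end{enumerate}
\end{thmC}

\noindent
Several ingredients come from earlier work. Sorting the pieces of a monomial ideal by their unbounded directions is the method of \cite{AP} and \cite{AW}, and lexicographic lower bounds for such a decomposition appear in \cite{AW}. The ordinal $\omega^{v(a)}$ is the width of $\prod_i\omega^{a_i}$, found by Abraham \cite{Abraham} for two factors and by Vialard \cite{Vialard} in general. Vialard also cuts products of ordinals along Cantor normal forms, as we do. Our lower bounds for widths use an idea from \cite{DSS} and \cite{Vialard}.

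\subsection*{Notations and conventions.}
We write $\oplus$ and $\otimes$ for the natural sum and product of ordinals; all other operations are the ordinary ones. The leading exponent in the Cantor normal form of $\gamma>0$ is $\deg\gamma$. For $s>0$, the ordinal $-1+s$ is $s-1$ if $s$ is finite and $s$ otherwise. Products of ordered sets carry the product ordering, and subsets the induced one. Sets of ideals are ordered by reverse inclusion, and they include the zero ideal and the unit ideal. Taking complements, we identify $\cF(S)$ with the set of \emph{initial} segments of $S$ under inclusion. The initial segment generated by $A$ is $\dn A$. We put $X^{\not\geq x}=\{y\in X:y\not\geq x\}$, and $X^{\|x}$ is the set of elements of $X$ incomparable with $x$. Directed sets are non-empty. A map $\psi$ is a \emph{quasi-embedding} if $\psi(x)\leq\psi(y)$ implies $x\leq y$.

\section{Noetherian Ordered Sets}\label{sec-prelim}

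\noindent
In this section we collect the facts about type and width that we need, and we reduce the study of $\cF^k(S)$ to that of finitely generated initial segments. Throughout the section, $X$, $Y$ and $Z$ are Noetherian ordered sets. The letter $\mu$ stands for either of $\ot$ and $\wdt$.

\subsection*{Type and width.}
By \cite{dJP}, among the well-orderings extending the ordering of $X$ there is one of largest order type. This order type is $\ot(X)$, and we call such a well-ordering a \emph{maximal extension}. The finite sequences of pairwise incomparable elements of $X$ form a well-founded tree $\Ant(X)$, and $\wdt(X)$ is the height of its root. The height of an arbitrary node $s$ is the width of the set of elements incomparable with all terms of $s$. Finally, $\hgt(X)$ is the supremum of the order types of chains in $X$. For the following see \cite{dJP}, \cite{KT} and \cite[Section~2]{AP}.

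\begin{prop}\label{basic}\
\begin{enumerate}
\item $\ot(X)=\sup_{x}\bigl(\ot(X^{\not\geq x})+1\bigr)$ and $\wdt(X)=\sup_{x}\bigl(\wdt(X^{\|x})+1\bigr)$.
\item If there is a quasi-embedding $X\to Y$, then $\mu(X)\leq\mu(Y)$.
\item $\mu(X_1\cup X_2)\leq\mu(X_1)\oplus\mu(X_2)$ for $X_1,X_2\subseteq X$, and $\ot(X\times Y)=\ot(X)\otimes\ot(Y)$.
\item $\wdt(X)\leq\ot(X)\leq\hgt(X)\otimes\wdt(X)$.
\end{enumerate}
\end{prop}

\noindent
Any section of an increasing surjection $Y\to X$ is a quasi-embedding, so (2) applies to it. By (1), proper initial segments of $X$ have smaller type than $X$, and
\begin{equation}\label{residual}
\mu(X^{\not\geq x})<\gamma\text{ for all $x\in X$}\quad\Longrightarrow\quad\mu(X)\leq\gamma.
\end{equation}
We often use that the ordinals below $\omega^\gamma$ are closed under $\oplus$, and also under $\otimes$ if $\gamma$ is itself a power of $\omega$.

\subsection*{Lower bounds.}
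The second half of the next lemma is a transfinite form of Vialard's lemma on quasi-incomparable families \cite[Section~3]{Vialard}; compare also \cite[Theorem~4.16]{DSS}.

\begin{lemma}\label{sum}
Let $(X_\xi)_{\xi<\theta}$ be subsets of $X$ such that $y\not\leq x$ whenever $x\in X_\xi$, $y\in X_\eta$ and $\xi<\eta$. Then $\ot(X)\geq\sum_{\xi<\theta}\ot(X_\xi)$. If moreover $\wdt(X_\xi\setminus\dn A)\geq\gamma_\xi$ for all $\xi$ and all finite $A\subseteq\bigcup_{\eta>\xi}X_\eta$, then $\wdt(X)\geq\sum_{\xi<\theta}\gamma_\xi$.
\end{lemma}
\begin{proof}
For the first claim, concatenate maximal extensions of the $X_\xi$. For the second, put $X_{<\zeta}=\bigcup_{\xi<\zeta}X_\xi$ and $\delta_\zeta=\sum_{\xi<\zeta}\gamma_\xi$. We show by induction on $\zeta\leq\theta$ that $\wdt(X_{<\zeta}\setminus\dn A)\geq\delta_\zeta$ for all finite $A\subseteq\bigcup_{\eta\geq\zeta}X_\eta$. Only the step from $\zeta$ to $\zeta+1$ needs an argument. Put $Y=X_{<\zeta+1}\setminus\dn A$ and $Z=X_\zeta\setminus\dn A$. Let $s$ be a node of $\Ant(Z)$, with set of terms $A_s$. Every element of $X_{<\zeta}\setminus\dn(A\cup A_s)$ is incomparable with all terms of $s$, so $s$ has height at least $\delta_\zeta$ in $\Ant(Y)$. By induction on $\gamma$, a node of height $\gamma$ in $\Ant(Z)$ therefore has height at least $\delta_\zeta+\gamma$ in $\Ant(Y)$. Apply this to the root.
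\end{proof}

\begin{cor}\label{line-times}
If $a>0$ and $\ot(Z)\geq\omega\theta$, then $\wdt(\omega^a\times Z)\geq\omega^a\theta$.
\end{cor}
\begin{proof}
The lemma, applied to the sets $\{\xi\}\times\omega$, gives $\wdt(\omega^a\times\omega)\geq\omega^a$. A maximal extension of $Z$ begins with $\theta$ consecutive intervals of order type $\omega$. As $Z$ is Noetherian, the $\xi$-th of these contains a chain $\Gamma_\xi$ of $Z$ of order type $\omega$. For finite $A$, the set $(\omega^a\times\Gamma_\xi)\setminus\dn A$ contains a copy of $\omega^a\times\omega$. Now apply the lemma to the sets $\omega^a\times\Gamma_\xi$.
\end{proof}

\subsection*{Finitely generated initial segments.}
Let $\cD(X)$ be the set of all $\dn A$ with $A\subseteq X$ finite (possibly empty), ordered by inclusion. It is directed, and it is Noetherian by Higman's Lemma \cite{Higman}.

\begin{lemma}\label{D-basic}\
\begin{enumerate}
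\item If $F_0\in\cD(X)$ is disjoint from $U\subseteq X$, then $F\mapsto F_0\cup\dn F$ embeds $\cD(U)$ into $\cD(X)$.
\item If $X=X_1\cup\dots\cup X_n$, then $(F_i)\mapsto\bigcup_i\dn F_i$ is an increasing surjection $\prod_i\cD(X_i)\to\cD(X)$.
\item A quasi-embedding $X\to Y$ induces a quasi-embedding $\cD(X)\to\cD(Y)$.
\item If $F\in\cD(X)$ and $F\subseteq\dn x$, then $\cD(X)^{\not\geq F}\subseteq\cD(X^{\not\geq x})$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (1) we recover $F$ by intersecting with $U$. In (3), send $F$ to the initial segment generated by the images of its maximal elements. Parts (2) and (4) are clear.
\end{proof}

\noindent
We shall use the following bounds, together with the identity $2^{\omega\theta}=\omega^\theta$.

\begin{theorem}[{\cite[Theorems 3.3 and 3.11]{Abriola}}]\label{exp}
We have $\ot(\cD(X))\leq2^{\ot(X)}$. If $\wdt(X)\geq\omega$, then $\wdt(\cD(X))\geq2^{\wdt(X)}$.
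\end{theorem}

\subsection*{Directed initial segments.}
Let $\widehat X$ be the set of directed initial segments of $X$, ordered by inclusion. Put $X^{(0)}=X$, and let $X^{(i+1)}$ be the set of directed initial segments of $X^{(i)}$. The next lemma is a standard consequence of the definitions.

\begin{lemma}\label{completion}
We have $\cF(X)\cong\cD(\widehat X)$. If $X^{(1)},\dots,X^{(k)}$ are Noetherian, then $\cF^k(X)\cong\cD^k(X^{(k)})$.
\end{lemma}
\begin{proof}
Every initial segment $V$ of $X$ is a finite union of directed ones. Indeed, $\cF(X)$ is well-founded, and a minimal counterexample $V$ would be the union of the smaller initial segments $V^{\not\geq x}$ and $V^{\not\geq y}$, where $x,y\in V$ have no common upper bound in $V$. A directed set contained in a finite union of initial segments is contained in one of them. Hence $V\mapsto\{J\in\widehat X:J\subseteq V\}$ is an isomorphism $\cF(X)\to\cD(\widehat X)$.

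Next, $V\mapsto\cD(V)$ is an isomorphism $\cF(X)\to\widehat{\cD(X)}$, whose inverse is given by taking unions. So $\widehat{\cD(X)}\cong\cD(\widehat X)$. By induction $\widehat{\cD^i(X)}\cong\cD^i(\widehat X)$, and thus $\cF(\cD^i(X))\cong\cD^{i+1}(\widehat X)$. The second claim follows by induction on $k$.
\end{proof}

\section{Cells and Stacks}\label{sec-cells}

\noindent
Here we define cells, and we study $\cD(Q)$ when $Q$ is a \emph{stack}, a finite union of cells none of which is bounded in $Q$. We begin with the recursions satisfied by $v$ and $\rho$.

\subsection*{The functions $v$ and $\rho$.}
Write $a'\prec a$ if the tuple $a'$ arises from $a$ by decreasing one entry. Then $\abs a=\sup_{a'\prec a}(\abs{a'}+1)$, by the usual recursion for the natural sum.

\begin{lemma}\label{recursion}
If $a$ has at least two non-zero entries, then
$$v(a)=\sup_{a'\prec a}\bigl(v(a')+1\bigr),\qquad\rho(a)=\sup_{a'\prec a}\rho(a')\,\omega.$$
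In particular, $\rho$ is strictly increasing in each entry.
\end{lemma}
\begin{proof}
Let $g$ be either $v$ or $\deg\rho$. Since $\gamma\omega=\omega^{\deg\gamma+1}$ for $\gamma>0$ and $\rho(a)$ is a power of $\omega$, it suffices to show that $g(a)=\sup_{a'\prec a}(g(a')+1)$. Call a tuple \emph{large} if it has two infinite entries or, in the case $g=\deg\rho$, an entry $\varepsilon+j$ with $\omega^\varepsilon=\varepsilon$ and $j<\omega$. Subtracting $1$ from a successor entry does not affect largeness. If $b$ has at least two non-zero entries, then $g(b)=\abs b$ if $b$ is large and $g(b)=\abs b-1$ if not. If $b$ has exactly one, then $g(b)\leq\abs b$, with equality only if $b$ is large.

Suppose that $a'\prec a$ and $g(a')\geq g(a)$. Then $g(a')=\abs{a'}=\abs a-1=g(a)$. So $a'$ is large, $a$ is not, and $a'$ arises from $a$ by subtracting $1$ from an entry. This is impossible. Hence $g(a)$ is at least the supremum.

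For the converse there are three cases. If $\abs a$ is a limit, then it is the supremum of the $\abs{a'}$, where $a'\prec a$ has as many non-zero entries as $a$, and $g(a')+1\geq\abs{a'}$ for such $a'$. If we can subtract $1$ from an entry and keep two non-zero entries, then the resulting $a'$ has $g(a')+1=g(a)$. Otherwise $a=(\lambda,1)$ up to order and zeros, where $\lambda$ is $1$ or a limit. If this $a$ is large, then $g=\deg\rho$ and $\omega^\lambda=\lambda$, so $g(\lambda,0)+1=\lambda+1=g(a)$. If not, then $g(a)=\lambda$, and $g(\lambda',1)\geq\lambda'$ for all $\lambda'<\lambda$.
\end{proof}

\noindent
For $a=(a_1,\dots,a_n)$ put $P_a=\omega^{a_1}\times\cdots\times\omega^{a_n}$. An ordinal $x_i<\omega^{a_i}$ is a finite sum of smaller powers of $\omega$. So for $x\in P_a$,
\begin{equation}\label{Pa}
\text{$P_a^{\not\geq x}$ is a finite union of copies of sets $P_{a'}$ with $a'\prec a$.}
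\end{equation}
By induction on $\abs a$, using \eqref{residual} and Lemma~\ref{recursion}, this gives the upper bound in the formula of Abraham and Vialard:

\begin{lemma}\label{Pa-width}
We have $\wdt(P_a)\leq\omega^{v(a)}$. If $a$ has at least two non-zero entries, then $\wdt(P_a^{\not\geq x})<\omega^{v(a)}$ for all $x\in P_a$. \qed
\end{lemma}

\subsection*{Cells.}

\begin{definition}
A \emph{cell} is a directed Noetherian ordered set $B$ of one of the following three kinds. Each has a \emph{weight} $\wt B$.
\begin{enumerate}
\item A \emph{point} has one element. Its weight is $0$.
\item A \emph{line} of weight $a>0$ is a well-ordered set of order type $\omega^a$.
\item $B$ is \emph{thick} of weight $\omega^c$, where $c>0$, if $\ot(\cD(U))=\wdt(\cD(U))=\omega^{\omega^c}$ for every non-empty final segment $U$ of $B$.
\end{enumerate}
\end{definition}

\noindent
A non-empty final segment of a cell is a cell of the same kind and weight. In particular, only points have a largest element. If $B$ is a line, then $\cD(B)\cong B$. So $\ot(\cD(B))=\omega^{\wt B}$ for every infinite cell $B$.

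Let $\cB$ be a finite family of infinite cells, and let $a$ be the tuple of their weights. We put $r(\cB)=\abs a$, and
$$\bigl(v(\cB),\rho(\cB)\bigr)=\begin{cases}
\bigl(v(a),\rho(a)\bigr)&\text{if all members of $\cB$ are lines,}\\
\bigl(\abs a,\omega^{\abs a}\bigr)&\text{otherwise.}
\end{cases}$$

\subsection*{Stacks.}

\begin{definition}
A \emph{stack} is a family $\cB=(B_1,\dots,B_n)$ of pairwise disjoint infinite cells in a Noetherian ordered set, with union $Q$, such that:
\begin{enumerate}
\item[(S1)] no $B_i$ has an upper bound in $Q$;
\item[(S2)] if $i\neq j$ and some element of $B_i$ is below some element of $B_j$, then $i<j$, and either $B_i$ is thick with $\wt B_i\geq\wt B_j$, or $B_i$ and $B_j$ are lines of the same weight.
\end{enumerate}
A member of $\cB$ which is a final segment of $Q$ is a \emph{top cell}.
\end{definition}

\noindent
Moving upwards from any member of a stack, we reach a top cell. Since cells are directed, no $B_i$ is contained in a member of $\cD(Q)$, and replacing the $B_i$ by non-empty final segments gives a stack again.

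We use the following construction repeatedly. Let $B$ be a top cell and let $E\subseteq Q$ be finite. Let $C$ be either empty, or a line contained in $B\setminus\dn E$ which has an upper bound in $B$. Replace each $B_i\neq B$ by its non-empty final segment $B_i\setminus\dn(E\cup C)$. Replace $B$ by $C$, or delete it if $C$ is empty. The elements of $C$ are incomparable with those of the other new cells, so the result is a stack. Its union $Q'$ is disjoint from $\dn E$. By Lemma~\ref{D-basic}~(1),
$$Y(E,C):=\bigl\{\dn(E\cup F):F\in\cD(Q')\bigr\}$$
is a copy of $\cD(Q')$ in $\cD(Q)$. We call it a \emph{layer}. Its members contain $E$, and they meet $B$ only inside $\dn(E\cup C)$.

\begin{prop}\label{stack}
Let $Q$ be the union of a stack $\cB$. Then
$$\ot(\cD(Q))\geq\omega^{r(\cB)},\qquad\wdt(\cD(Q))\geq\omega^{v(\cB)}.$$
\end{prop}
\begin{proof}
We use induction on $r=r(\cB)$. The claim is clear if $\cB$ has at most one member, so let it have at least two. Let $B$ be a top cell. Given finitely many members of $\cD(Q)$, there is $y\in Q\setminus B$ which lies in none of them. If $y\in E$, then no member of a layer $Y(E,C)$ is contained in one of the given sets. This provides the second hypothesis of Lemma~\ref{sum} in the two steps which follow.

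\smallskip\noindent
(a) \emph{Suppose that $B$ is a line of weight $b$, and let $b'<b$.} Identify $B$ with $\omega^b$. For $j<\omega$ put $e_j=\omega^{b'}j$, and let $C_j$ be the open interval $(e_j,e_{j+1})$. This is a line of weight $b'$ if $b'>0$, and is empty if $b'=0$. The set
$$X_j=\{F\in\cD(Q):e_j\in F,\ e_{j+1}\notin F\}$$
contains the layer $Y(\{e_j,y\},C_j)$ for every $y\in Q\setminus B$. The stacks defining these layers all have the same invariants $r'<r$ and $v'$. By Lemma~\ref{sum} and the inductive hypothesis,
$$\ot(\cD(Q))\geq\omega^{r'+1},\qquad\wdt(\cD(Q))\geq\omega^{v'+1}.$$

\noindent
(b) \emph{Suppose that $B$ is thick of weight $\omega^c$.} Put $\theta=\omega^{\omega^c}$, and list $\cD(B)$ as $(G_\xi)_{\xi<\theta}$ according to a maximal extension. The set $X_\xi=\{F\in\cD(Q):F\cap B=G_\xi\}$ contains the layer $Y(E_\xi\cup\{y\},\emptyset)$ for every $y\in Q\setminus B$, where $E_\xi$ is the set of maximal elements of $G_\xi$. Let $r'$ and $v'$ be the invariants of $\cB$ with $B$ deleted. As before,
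$$\ot(\cD(Q))\geq\omega^{r'+\omega^c},\qquad\wdt(\cD(Q))\geq\omega^{v'+\omega^c}.$$

Assume first that $\cB$ consists of lines, with weights $a$. By (S2), each of these weights is the weight of a top cell. So every $a'\prec a$ occurs in (a), up to order, and we conclude by Lemma~\ref{recursion}.

Now assume that $\cB$ has a thick member, so that $v(\cB)=r$. Let $c$ be the smallest exponent in the Cantor normal form of $r$. By (S2), the smallest exponent of the weight does not increase when we move upwards in $\cB$. Hence there is a top cell $B$ whose weight has smallest exponent $c$.

If $B$ is a line, write $\wt B=b_0+\omega^c$ and $r=r_0+\omega^c$ by splitting off the last term $\omega^c$. Apply (a) with $b'=b_0+\gamma$, where $\gamma<\omega^c$. The smaller stacks still have a thick member, so $v'=r'=r_0+\gamma$. The supremum of the ordinals $r_0+\gamma+1$ is $r$, as required.

If $B$ is thick, then $\wt B=\omega^c$ and $r=r'+\omega^c$ in (b), which settles the type. Since $c>0$, all weights are infinite. So $v'=r'$, and the width is settled too, unless $\cB$ consists of $B$ and a single line. In that case the two cells are incomparable by (S2), so $\cD(Q)\cong\omega^{r'}\times\cD(B)$. As $\omega\theta=\theta$, Corollary~\ref{line-times} gives $\wdt(\cD(Q))\geq\omega^{r'}\theta=\omega^r$.
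\end{proof}

\subsection*{Stacks of lines.}
The next result provides thick cells, and explains the function~$\rho$.

\begin{prop}\label{lines}
Let $Q$ be the union of a stack of $n$ lines with weights $a$. Then $\cD(Q)$ is a cell of weight $\rho(a)$, which is thick if $n\geq2$. In particular, for every tuple $a$, the set $P_a$ is a cell of weight $\rho(a)$. It is thick if $a$ has at least two non-zero entries.
\end{prop}
\begin{proof}
The statement about $P_a$ is the case of pairwise incomparable lines. We use induction on $\abs a$. The case $n\leq1$ is clear, so let $n\geq2$.

By \eqref{Pa}, Lemma~\ref{D-basic}~(2) and the inductive hypothesis, $\ot(\cD(P_a^{\not\geq x}))$ is at most a finite natural product of ordinals $\omega^{\rho(a')}$ with $a'\prec a$. So it is less than $\omega^{\rho(a)}$. As $P_a$ is directed, Lemma~\ref{D-basic}~(4) and \eqref{residual} give $\ot(\cD(P_a))\leq\omega^{\rho(a)}$. By Lemma~\ref{D-basic}~(2), $\cD(Q)$ quasi-embeds into $P_a$. Hence $\ot(\cD(\cD(Q)))\leq\omega^{\rho(a)}$.

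A final segment of $\cD(Q)$ containing $F_0$ contains a copy of $\cD(Q\setminus F_0)$, and $Q\setminus F_0$ is again the union of a stack of lines with weights $a$. So it remains to show that $\wdt(\cD(\cD(Q)))\geq\omega^{\rho(a)}$. Let $a'\prec a$ and $2\leq N<\omega$. Realize $a'$ by decreasing the weight of a top cell, as in step (a) above, and consider the layers $Y_j=Y(\{e_j\},C_j)$ for $j<N$. By the inductive hypothesis they are infinite cells of weight $\rho(a')$, all of the same kind. No member of $Y_j$ is contained in a member of $Y_i$ if $i<j$. Since $n\geq 2$, the union of the members of $Y_j$ includes a non-empty final segment of one of the lines of $Q$, so $Y_j$ has no upper bound in $\cD(Q)$. Thus $(Y_0,\dots,Y_{N-1})$ is a stack in $\cD(Q)$. Its invariant $v$ is $\rho(a')\otimes N$ or the predecessor of this ordinal, hence at least $\rho(a')(N-1)$. By Proposition~\ref{stack},
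$$\wdt(\cD(\cD(Q)))\geq\omega^{\rho(a')(N-1)}.$$
Now take the supremum over $N$ and $a'$, and use Lemma~\ref{recursion}.
\end{proof}

\section{Cell Decompositions}\label{sec-decomp}

\noindent
In this section we prove the main theorem. We sort the members of $\cD(Q)$ according to the cells of $Q$ which they meet, analyze each of the resulting strata by means of a stack, and then put the strata together.

\subsection*{Statement of the theorem.}

\begin{definition}
A \emph{cell decomposition} of an ordered set $Q$ is a partition $\Pi$ of $Q$ into finitely many cells, with an ordering of $\Pi$, such that for all $B,C\in\Pi$:
\begin{enumerate}
\item[(C1)] If some element of $B$ is below some element of $C$, then $B\leq C$. If $B\leq C$, then each element of $B$ is below an element of $C$, and each element of $C$ is above an element of $B$.
\item[(C2)] If some element of $C$ is an upper bound of $B$, then all are. In this case we write $B\ll C$.
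\item[(C3)] If $B\leq C$, $B\not\ll C$, and one of $B$, $C$ is a line, then the other is a line of the same weight or a thick cell of greater weight.
\end{enumerate}
\end{definition}

\noindent
Fix such a decomposition; note that $Q$ is then Noetherian. Let $\Lambda$ be an initial segment of $\Pi$. A cell $B$ is \emph{bounded in $\Lambda$} if $B\ll C$ for some $C\in\Lambda$. A cell $B\in\Lambda$ is \emph{active} if it is unbounded in $\Lambda$ and no $C\geq B$ in $\Lambda$ has greater weight. Let $\Lambda^\circ$ be the family of active cells. They are infinite, since $B\ll B$ for a point $B$. We put
$$r(\Lambda)=r(\Lambda^\circ),\qquad v(\Lambda)=v(\Lambda^\circ),\qquad\rho(\Lambda)=\rho(\Lambda^\circ).$$
We write $\Lambda\ll\Lambda'$ if every cell of $\Lambda$ is bounded in $\Lambda'$. This implies $\Lambda\subseteq\Lambda'$.

By (C1), the cells which meet a given $F\in\cD(Q)$ form an initial segment of $\Pi$. The \emph{stratum} $X_\Lambda$ is the set of all $F\in\cD(Q)$ for which this initial segment is $\Lambda$.

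\begin{theorem}\label{main}
Let $\Pi$ be a cell decomposition of $Q$, and let $\cA$ range over sets of initial segments of $\Pi$.
\begin{enumerate}
\item $\ot(\cD(Q))$ is the maximum of $\bigoplus_{\Lambda\in\cA}\omega^{r(\Lambda)}$ over those $\cA$ in which $\Lambda\subsetneq\Lambda'$ implies $r(\Lambda)\geq r(\Lambda')$. It is attained at the set of all $\Lambda$ which are not contained in an initial segment with larger $r$.
\item $\wdt(\cD(Q))$ is the maximum of $\bigoplus_{\Lambda\in\cA}\omega^{v(\Lambda)}$ over those $\cA$ in which $\Lambda\subsetneq\Lambda'$ implies $v(\Lambda)\geq v(\Lambda')$ and $\Lambda\not\ll\Lambda'$.
\item The strata $X_\Lambda$, ordered by inclusion of their indices, form a cell decomposition of $\cD(Q)$, with $X_\Lambda\ll X_{\Lambda'}$ if and only if $\Lambda\ll\Lambda'$. The cell $X_\Lambda$ has weight $\rho(\Lambda)$. It is a point if $\Lambda^\circ$ is empty, a line if $\Lambda^\circ$ consists of one line, and thick otherwise.
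\end{enumerate}
\end{theorem}

\noindent
Call the finite set $\Pi$, with the relations $\leq$ and $\ll$ and the kinds and weights of its members, the \emph{scheme} of the decomposition. The theorem computes, from the scheme of $Q$ alone, the type, the width and a scheme of $\cD(Q)$.

\subsection*{The strata.}
Each $X_\Lambda$ is non-empty, and the union of its members is the union of the cells in $\Lambda$. It is closed under unions of two sets, hence directed. Let $F\in X_\Lambda$. If a cell is contained in $F$, then it has an upper bound in $F$, since the cell is directed and $F$ is finitely generated. So by (C2),
\begin{equation}\label{contained}
B\subseteq F\quad\Longleftrightarrow\quad\text{$B$ is bounded in $\Lambda$}\qquad(B\in\Pi).
\end{equation}
Consequently, for $F'\in X_{\Lambda'}$,
\begin{equation}\label{upper}
\text{$F'$ is an upper bound of $X_\Lambda$}\quad\Longleftrightarrow\quad\Lambda\ll\Lambda'.
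\end{equation}

Suppose that $B\in\Lambda$ is unbounded in $\Lambda$ but not active. Choose $C\geq B$ in $\Lambda$ of largest possible weight. An upper bound of $C$ would be one of $B$, so $C$ is active. We have $\wt C>\wt B$, and $C$ is thick by (C3). Thus:
\begin{equation}\label{absorbed}
\parbox{0.8\textwidth}{every unbounded cell of $\Lambda$ which is not active lies below a thick active cell of greater weight.}
\end{equation}

\begin{lemma}\label{strata}
Let $U$ be a non-empty final segment of $X_\Lambda$.
\begin{enumerate}
\item $\ot(U)=\omega^{r(\Lambda)}$ and $\wdt(U)=\omega^{v(\Lambda)}$.
\item If $v(\Lambda)>0$, then $\wdt(X_\Lambda^{\not\geq F})<\omega^{v(\Lambda)}$ for all $F\in X_\Lambda$.
\item $X_\Lambda$ is a cell of the kind and weight stated in Theorem~\textup{\ref{main}~(3)}.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $r=r(\Lambda)$ and $v=v(\Lambda)$, and let $a$ be the tuple of weights of the active cells. Choose $F_0\in U$. By \eqref{contained}, the sets $B\setminus F_0$ with $B\in\Lambda^\circ$ are non-empty final segments of the active cells. Listed in an order compatible with that of $\Pi$, they form a stack. Indeed, (S1) holds because active cells are unbounded in $\Lambda$. Condition (S2) follows from (C3), because the weights of active cells do not increase upwards. If $Q'$ is the union of this stack, then $U$ contains a copy of $\cD(Q')$ by Lemma~\ref{D-basic}~(1). So Proposition~\ref{stack} gives the lower bounds in (1).

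Let $W$ be the union of the cells of $\Lambda$ which are unbounded in $\Lambda$. It is a final segment of the union of all cells of $\Lambda$. By \eqref{contained}, $F\mapsto F\cap W$ embeds $X_\Lambda$ into $\cD(W)$. Assign each non-active cell $B\subseteq W$ to an active cell as in \eqref{absorbed}. For active $C$, let $\widetilde C$ be the union of $C$ and the cells assigned to it. We claim that
$$\ot(\cD(\widetilde C))\leq\omega^{\wt C}.$$
This is clear if $\widetilde C=C$, so we may assume that $C$ is thick. Let $F\in\cD(\widetilde C)$. As $C$ is directed and cofinal in $\widetilde C$, we have $F\subseteq\dn y$ for some $y\in C$. By Lemma~\ref{D-basic},
$$\ot\bigl(\cD(\widetilde C)^{\not\geq F}\bigr)\leq\ot\bigl(\cD(C^{\not\geq y})\bigr)\otimes\bigotimes_{B}\omega^{\wt B},$$
where $B$ runs over the cells assigned to $C$. Each factor is less than $\omega^{\wt C}$, and $\wt C$ is a power of $\omega$. So the product is less than $\omega^{\wt C}$, and the claim follows from \eqref{residual}. Since $W$ is the union of the sets $\widetilde C$, we obtain $\ot(X_\Lambda)\leq\omega^r$.

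If $v=r$, this finishes (1), and (2) holds because $X_\Lambda^{\not\geq F}$ has type less than $\omega^r$. If $v\neq r$, then all active cells are lines. Whenever all active cells are lines, $W$ is their union by \eqref{absorbed}, so there is a quasi-embedding $\psi\colon X_\Lambda\to P_a$. It maps $X_\Lambda^{\not\geq F}$ into $P_a^{\not\geq\psi(F)}$. Hence (1) and (2) follow from Lemma~\ref{Pa-width}.

For (3), suppose first that all active cells are lines. If there are none, then $W$ is empty and $X_\Lambda$ is a point. If there is one, then $X_\Lambda$ is a chain of type $\omega^r$. If there are at least two, then by Proposition~\ref{lines},
$$\omega^{\rho(a)}=\wdt\bigl(\cD(\cD(Q'))\bigr)\leq\wdt(\cD(U))\leq\ot(\cD(U))\leq\ot(\cD(P_a))=\omega^{\rho(a)}.$$
Finally, suppose that some active cell is thick. Then $v=r$ is infinite. By (1) and Theorem~\ref{exp}, both the type and the width of $\cD(U)$ equal $2^{\omega^r}=\omega^{\omega^r}$. So $X_\Lambda$ is thick of weight $\omega^r$.
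\end{proof}

\subsection*{Proof of Theorem~\ref{main}.}
We prove (1) and (2) together. Let $(\mu,e)$ be $(\ot,r)$ or $(\wdt,v)$.

Let $\cA$ satisfy the condition in (1) or (2), respectively. List it as $\Lambda_0,\Lambda_1,\dots$ so that $e(\Lambda_0)\geq e(\Lambda_1)\geq\cdots$, with smaller sets first among those having the same value of $e$. Then $\Lambda_j\not\subseteq\Lambda_i$ for $i<j$, so the strata $X_{\Lambda_i}$ satisfy the first hypothesis of Lemma~\ref{sum}. In case (2) we also have $\Lambda_i\not\ll\Lambda_j$ for $i<j$. So by \eqref{upper} and directedness, $X_{\Lambda_i}\setminus\dn A$ is a non-empty final segment of $X_{\Lambda_i}$ for each finite $A\subseteq\bigcup_{j>i}X_{\Lambda_j}$. In both cases Lemmas~\ref{sum} and \ref{strata} give
$$\mu(\cD(Q))\geq\sum_i\omega^{e(\Lambda_i)}=\bigoplus_{\Lambda\in\cA}\omega^{e(\Lambda)}.$$

For the upper bounds, let $\cC$ be any set of initial segments of $\Pi$, and let $X_\cC$ be the union of the corresponding strata. Let $\cC^*$ consist of those members of $\cC$ which are not contained in a member with larger $e$. We claim that
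\begin{equation}\label{family}
\mu(X_\cC)\leq\bigoplus_{\Lambda\in\cC^*}\omega^{e(\Lambda)}.
\end{equation}
Assign each $\Lambda'\in\cC\setminus\cC^*$ to some $\Lambda\in\cC^*$ with $\Lambda'\subseteq\Lambda$ and $e(\Lambda')<e(\Lambda)$. Let $Y_\Lambda$ be the union of $X_\Lambda$ and the strata assigned to it. It suffices to show that $\mu(Y_\Lambda)\leq\omega^{e(\Lambda)}$. This is clear if $Y_\Lambda=X_\Lambda$. Otherwise $e(\Lambda)>0$. Each $F\in Y_\Lambda$ is contained in some $F'\in X_\Lambda$, and then $Y_\Lambda^{\not\geq F}$ is covered by $X_\Lambda^{\not\geq F'}$ and the assigned strata. By Lemma~\ref{strata}, each of these finitely many sets has $\mu<\omega^{e(\Lambda)}$. Now \eqref{residual} yields the claim.

Taking for $\cC$ the set of all initial segments proves (1). For (2), call $\cC$ \emph{free} if it has no two distinct members with $\Lambda\ll\Lambda'$. By \eqref{upper}, every antichain of $\cD(Q)$ lies in $X_\cC$ for some free $\cC$. So $\Ant(\cD(Q))$ is the union of the finitely many trees $\Ant(X_\cC)$ with $\cC$ free. By induction, the height of a node in a finite union of trees is the largest of its heights in those trees which contain it. Hence $\wdt(\cD(Q))=\wdt(X_\cC)$ for some free $\cC$. As $\cC^*$ satisfies the condition in (2), we are done by \eqref{family}.

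It remains to verify (C1)--(C3) for the strata. Let $F\in X_\Lambda$ and $F'\in X_{\Lambda'}$. If $F\subseteq F'$, then $\Lambda\subseteq\Lambda'$. If $\Lambda\subseteq\Lambda'$, then $F\cup F'\in X_{\Lambda'}$, and choosing an element of $F'$ in each cell of $\Lambda$ generates a member of $X_\Lambda$ contained in $F'$. This is (C1), and (C2) is \eqref{upper}.

For (C3), let $\Lambda\subseteq\Lambda'$ and $\Lambda\not\ll\Lambda'$. Some $B\in\Lambda$ is unbounded in $\Lambda'$, hence also in $\Lambda$. Suppose that one of the two strata is a line, of weight $b$. By \eqref{absorbed}, $B$ is the only unbounded cell of its index, and $B$ is a line of weight $b$. Let $X_{\Lambda''}$ be the other stratum. If all active cells of $\Lambda''$ are lines, then $B$ is among them. So either $X_{\Lambda''}$ is a line of weight $b$, or it is thick of weight greater than $b$, by Lemma~\ref{recursion}. If $\Lambda''$ has a thick active cell, then $r(\Lambda'')>b$, whether $B$ is active or not. So $X_{\Lambda''}$ is thick of weight $\omega^{r(\Lambda'')}>b$. \qed

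\section{Products of Ordinals}\label{sec-products}

\noindent
We now apply Theorem~\ref{main} to products of ordinals and their rectangular subsets, and we prove Theorems A and B.

\subsection*{Rectangular sets.}
A \emph{box} is a product $\prod_{i=1}^m[\gamma_i,\delta_i)$ of non-empty intervals of ordinals. A finite union $S$ of boxes (with the same $m$) is called \emph{rectangular}. Cut each coordinate axis at the endpoints of the boxes of $S$, and subdivide further, using Cantor normal forms, into finitely many intervals whose order types are powers of $\omega$. Then $S$ is a disjoint union of \emph{blocks} $B=B_1\times\cdots\times B_m$, where each $B_i$ is one of these intervals. Order the blocks coordinatewise. By Proposition~\ref{lines}, a block $B\cong P_a$ is a cell of weight $\rho(a)$.

\begin{lemma}\label{blocks}
The blocks form a cell decomposition of $S$. We have $B\ll C$ if and only if, for each $i$, either $B_i<C_i$, or $B_i=C_i$ is a singleton. Moreover, if $S=\bigcup\prod_i[\gamma_i,\delta_i)$, then $\widehat S$ is isomorphic to the rectangular set $\bigcup\prod_i(\gamma_i,\delta_i]$.
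\end{lemma}
\begin{proof}
Conditions (C1) and (C2) and the description of $\ll$ are immediate. If $B\leq C$ and $B\not\ll C$, then $B_i=C_i$ has order type $\omega^b$ with $b>0$, for some $i$. Each of $B$, $C$ is then a line of weight $b$ or, by Lemma~\ref{recursion}, thick of greater weight. This gives (C3).

For $\beta\in\prod_i(\gamma_i,\delta_i]$ put $S_\beta=\{x\in S:x_i<\beta_i\text{ for all }i\}$. The box $\prod_i[\gamma_i,\beta_i)$ is cofinal in $S_\beta$. So $S_\beta$ is directed, and $S_\beta\subseteq S_{\beta'}$ if and only if $\beta\leq\beta'$. Conversely, a directed initial segment $J$ of $S$ meets one of the boxes in a cofinal subset of $J$. This subset is a directed initial segment of the box, hence a product of intervals $[\gamma_i,\beta_i)$. Thus $J=S_\beta$.
\end{proof}

\noindent
Together with Lemma~\ref{completion} and Theorem~\ref{main}, this yields:

\begin{theorem}\label{iterate}
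Let $S$ be rectangular and $k\geq1$. Then $S^{(k)}$ is isomorphic to a rectangular set, and $\cF^k(S)\cong\cD^k(S^{(k)})$. The type and the width of $\cF^k(S)$ are obtained from the scheme of blocks of $S^{(k)}$ by applying part \textup{(3)} of Theorem~\textup{\ref{main}} $k-1$ times, and then parts \textup{(1)} and \textup{(2)}. \qed
\end{theorem}

\noindent
The monomials outside a proper monomial ideal $I$ of $K[X]$ form a rectangular set. So the theorem covers the set of monomial ideals of $K[X]/I$ as well.

\begin{proof}[Proof of Theorem A]
By Lemma~\ref{blocks} we have $\widehat S\cong\alpha_1^+\times\cdots\times\alpha_m^+$. Cut $\alpha_i^+$ into intervals of order types $\omega^{a_{i,1}},\dots,\omega^{a_{i,n_i}}$. The blocks are then indexed by the set $\Pi$ from the introduction. The block $p$ has weight $\rho(a(p))$, and $p\ll q$ if and only if $p^+\leq q$. Weights do not increase upwards, so every unbounded cell is active. Thus $\Lambda^\circ$, $r(\Lambda)$ and $v(\Lambda)$ have the same meaning in the introduction as in Section~\ref{sec-decomp}, and Theorem~\ref{main} applies.
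\end{proof}

\begin{cor}\label{indecomposable}
Let $m\geq2$ and $a_1,\dots,a_m>0$. Then $\cF(\omega^{a_1}\times\cdots\times\omega^{a_m})$ has type $\omega^\sigma+1$ and width $\omega^\sigma$, where
$$\sigma=\bigoplus_{\emptyset\neq\tau\subseteq\{1,\dots,m\}}\rho\bigl((a_i)_{i\in\tau}\bigr).$$
\end{cor}
\begin{proof}
Here $\Pi=\{1,2\}^m$, and every $p^+$ is the largest element of $\Pi$. Let $\Lambda_0$ be $\Pi$ without this element. Then $r(\Pi)=0$, $r(\Lambda_0)=v(\Lambda_0)=\sigma$ and $\Lambda_0\ll\Pi$. Every other initial segment is contained in $\Lambda_0$ and has $r<\sigma$.
\end{proof}

\begin{example}
Let $S=\omega2\times\omega2$, so $\Pi=\{1,2,3\}^2$. Describe initial segments of $\Pi$ by their row lengths. The sum for the type has six terms. We have $r=\omega3+2$ for $(3,1,1)$ and $(3,2,1)$, $r=\omega2+2$ for $(3,3,1)$ and $(3,2,2)$, $r=\omega+2$ for $(3,3,2)$, and $r=0$ for $(3,3,3)$. Since $(3,1,1)\ll(3,3,2)$, the last two drop out of the sum for the width. Hence
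\begin{align*}
\ot(\cF(S))&=\omega^{\omega3+2}2+\omega^{\omega2+2}2+\omega^{\omega+2}+1,\\
\wdt(\cF(S))&=\omega^{\omega3+2}2+\omega^{\omega2+2}2.
\end{align*}
\end{example}

\subsection*{The hierarchy over $\Nn^m$.}
We turn to the proof of Theorem~B. Let $Q_0$ be the product of $m$ copies of $\omega+k$, and put $Q_i=\cD^i(Q_0)$, so that $\cF^k(\Nn^m)\cong Q_k$. Let $\Pi_0=\{1,\dots,k+1\}^m$ index the blocks of $Q_0$, where the entry $1$ stands for the interval $\omega$. Let $\Pi_{i+1}$ be the set of initial segments of $\Pi_i$; it indexes the cells of $Q_{i+1}$. At every stage, all lines have weight $1$.

There are $\binom mjk^{m-j}$ blocks with exactly $j\geq1$ infinite sides, each of weight $\omega^{j-1}$. The infinite blocks form an initial segment of $\Pi_0$ in which all of them are active, and one of them is thick. So the largest value of $r$, and also of $v$, is the ordinal $\sigma$ of Theorem~B. Hence $\omega^\sigma\leq\wdt(Q_1)\leq\ot(Q_1)<\omega^{\sigma+1}$. Since $\sigma$ is infinite, Theorem~\ref{exp} gives
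\begin{equation}\label{tower}
\omega_k(\sigma)\leq\wdt(Q_k)\leq\ot(Q_k)<\omega_k(\sigma+1).
\end{equation}

Put $Y_0=\Nn^m$, and let $Y_{i+1}$ be the set of proper initial segments of $Y_i$. By induction, $\cF^k(\Nn^m)$ is $Y_k$ with a chain of $k$ elements placed on top. Every non-empty final segment of $Y_i$ contains a copy of $Y_i$. This is clear for $i=0$. If it holds for $i$ and $V\in Y_{i+1}$, choose a copy $Y'$ of $Y_i$ in $Y_i\setminus V$. Then $V'\mapsto V\cup\dn V'$ embeds the set of proper initial segments of $Y'$ into $Y_{i+1}$, above $V$.

A cell of $Q_k$ which meets the top chain has a largest element, so it is a point. Thus $Y_k$ is the union of all cells of $Q_k$ but the $k$ largest. Let $X_\Lambda$ be maximal among these. It is a final segment of $Y_k$, so $\ot(Y_k)=\omega^{r(\Lambda)}$ and $\wdt(Y_k)=\omega^{v(\Lambda)}$ by Lemma~\ref{strata}. By \eqref{tower}, $r(\Lambda)$ is infinite. So some active cell of $\Lambda$ is thick, and $v(\Lambda)=r(\Lambda)$. We put $R_{m,k}=r(\Lambda)$. The formulas for type and width follow, and \eqref{tower} gives the bounds on $R_{m,k}$, including $R_{m,1}=\sigma_m$.

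Finally let $k=2$. For $\tau\subseteq\{1,\dots,m\}$ let $q_\tau\in\Pi_0$ have the entry $2$ on $\tau$ and $3$ elsewhere. Then $R_{m,2}=r(\cL)$, where $\cL$ consists of all initial segments of $\Pi_0$ other than $\Pi_0$ and $\Pi_0\setminus\{q_\emptyset\}$. These are the initial segments which omit some $q_{\{i\}}$. A member $\Lambda$ of $\cL$ is bounded in $\cL$ if and only if $\dn\{p^+:p\in\Lambda\}\in\cL$. As $q_\emptyset\notin\Lambda$, it is therefore unbounded if and only if for each $i$ it contains the tuple with $1$ at $i$ and $3$ elsewhere. This means that $\Lambda$ contains all infinite blocks.

Such $\Lambda$ correspond bijectively to the complexes in Theorem~B, by way of $\Delta=\{\tau:q_\tau\notin\Lambda\}$. The active cells of $\Lambda$ are the infinite blocks $p$ with $p^+=q_\tau$ for some $\tau\in\Delta$, so $r(\Lambda)=s(\Delta)$. If $\Delta$ has an edge, then one of these blocks is thick, and $\rho(\Lambda)=\omega^{s(\Delta)}$ with $s(\Delta)$ infinite. Otherwise they are $s(\Delta)$ lines of weight $1$, and $\rho(\Lambda)=\omega^{s(\Delta)-1}$. These weights decrease as $\Lambda$ grows, so all unbounded members of $\cL$ are active. Hence $r(\cL)=\bigoplus_\Delta\omega^{-1+s(\Delta)}$. \qed

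\section{Other Sets of Monomial Ideals}\label{sec-monomial}

\noindent
In this section we prove Theorem~C. Each of the three ordered sets has the form $\cF(S)$ with $S$ directed. By Lemma~\ref{completion}, such a set is $\cD(Q)$ with a largest element added, where $Q=\widehat S\setminus\{S\}$. So we have to show that
\begin{equation}\label{goal}
\ot(\cD(Q))\leq\omega^\sigma\leq\wdt(\cD(Q)).
\end{equation}
By Lemma~\ref{D-basic}~(2) and Proposition~\ref{stack}, this holds if $Q$ is the union of a stack $\cB$ with a thick member and $r(\cB)=\sigma$.

\subsection*{Locally finite cells.}
Call an ordered set \emph{locally finite} if $\dn x$ is finite for each of its elements $x$. For $B=\Nn^k$, the type in the next lemma was found in \cite{AW}.

\begin{lemma}\label{locally-finite}
Let $B$ be Noetherian and locally finite of type $\omega^k$, where $1\leq k<\omega$. Then $\ot(\cD(B))=\omega^{\omega^{k-1}}$. If $k\geq2$, then $B$ is a thick cell of weight $\omega^{k-1}$.
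\end{lemma}
\begin{proof}
We first show by induction on $\theta$ that $\ot(\cD(Z))\geq\omega^\theta$ whenever $Z$ is Noetherian and locally finite with $\ot(Z)\geq\omega\theta$. Only the step from $\theta$ to $\theta+1$ needs proof. Let $Z'$ consist of the first $\omega\theta$ elements in a maximal extension of $Z$. The infinite set $Z\setminus Z'$ contains a chain $x_0<x_1<\cdots$. The set of $F\in\cD(Z)$ with $x_j\in F$ and $x_{j+1}\notin F$ contains a copy of $\cD(Z'\setminus\dn x_j)$. As $\dn x_j$ is finite, $Z'\setminus\dn x_j$ has type at least $\omega\theta$. So $\ot(\cD(Z))\geq\omega^\theta\omega$ by Lemma~\ref{sum}.

Since $B$ is not a finite union of subsets of smaller type, it is directed, and each non-empty final segment $U$ of $B$ has type $\omega^k$. By the above and Theorem~\ref{exp}, $\ot(\cD(U))=\omega^{\omega^{k-1}}$. The members of $\cD(U)$ are finite, so $\hgt(\cD(U))\leq\omega$. If $k\geq2$, then Proposition~\ref{basic}~(4) forces $\wdt(\cD(U))=\omega^{\omega^{k-1}}$.
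\end{proof}

\subsection*{Affine monoids.}
Let $N$ be a finitely generated submonoid of an abelian group, in which only $0$ is invertible. Order $N$ by $x\leq y\Leftrightarrow y-x\in N$. It is Noetherian by Dickson's Lemma. A \emph{face} of $N$ is a submonoid which is an initial segment. The \emph{rank} of $N$ is the rank of the group $\Zz N$ that it generates.

\begin{lemma}\label{monoid}
Every initial segment of $N$ is a finite union of translates of faces. If $N$ has rank $k$, then $\ot(N)=\omega^k$.
\end{lemma}
\begin{proof}
Let $V$ be a non-empty initial segment. Choose $x\in V$ such that the initial segment $G=\{y\in N:x+y\in V\}$ is minimal. For $y\in G$, the set $\{z\in N:x+y+z\in V\}$ is contained in $G$, hence equal to $G$. So $G$ is a face, and $V=(x+G)\cup V^{\not\geq x}$. The first claim follows by induction on $V$.

For the second we use induction on $k$. If $k=0$, then $N=\{0\}$, so let $k>0$. Faces are finitely generated, and $x+G\cong G$. A face $G$ of rank $k$ equals $N$: each $x\in N$ satisfies $nx+g\in G$ for some $n\geq1$ and $g\in G$, and so lies in $G$. A proper initial segment contains no translate of $N$, so it has type less than $\omega^k$. Thus $\ot(N)\leq\omega^k$. The cone spanned by $N$ in $\Rr\otimes\Zz N$ is pointed, and a facet of it gives a homomorphism $\lambda\colon N\to\Nn$ whose zero set $G$ is a face of rank $k-1$. Choose $y$ with $\lambda(y)>0$. Lemma~\ref{sum}, applied to the sets $jy+G$ for $j<\omega$, gives $\ot(N)\geq\omega^{k-1}\omega$.
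\end{proof}

\begin{proof}[Proof of Theorem C \textup{(1)}]
The monomial ideals of $K[M]$ correspond to the final segments of $M$. The faces $G$ of $M$ are the intersections of $M$ with the faces of its cone, with rank equal to dimension, and each is the zero set of a homomorphism $\lambda_G\colon M\to\Nn$; see \cite[Chapter~2]{BG}. By Lemma~\ref{monoid}, the directed initial segments of $M$ are the sets $J(x,G)=\dn(x+G)$ with $x\in M$ and $G$ a face. We have
$$J(x,G)\subseteq J(y,H)\quad\Longleftrightarrow\quad G\subseteq H\text{ and }y-x\in M+\Zz H.$$
Indeed, if the inclusion holds, then $\lambda_H$ is bounded on $x+G$, so $G\subseteq H$; the rest is immediate.

Thus $Q$ is the disjoint union of the sets $B_G=\{J(x,G):x\in M\}$ over the faces $G\neq M$, and $B_G$ is isomorphic to the image $N$ of $M$ in $\Zz M/\Zz G$. The map $\lambda_G$ descends to $N$ and is positive on $N\setminus\{0\}$. So only $0$ is invertible in $N$, and $N$ is locally finite. If $G$ has rank $j$, then $N$ has rank $d-j$. Lemmas~\ref{monoid} and \ref{locally-finite} give $\ot(\cD(B_G))=\omega^{\omega^{d-j-1}}$, and the first inequality in \eqref{goal} follows.

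If $j\leq d-2$, then $B_G$ is thick of weight $\omega^{d-j-1}$. It has no upper bound in $Q$, since the union of its members is $M$. If $j=d-1$, replace $B_G$ by a chain of order type $\omega$ in it. This line of weight $1$ has no upper bound in $Q$ either, since $B_G$ is a locally finite final segment of $Q$. Listed by increasing rank of $G$, these cells form a stack with $r=v=\sigma$. Proposition~\ref{stack} gives the second inequality.
\end{proof}

\begin{example}
The ring $K[X,Y,Z,W]/(XY-ZW)$ belongs to the cone over a square. Its set of monomial ideals has type $\omega^{\omega^2+\omega4+4}+1$.
\end{example}

\subsection*{Strongly stable ideals.}
A monomial ideal is \emph{strongly stable} if its set of monomials is closed under replacing a factor $X_i$ by $X_j$ with $j>i$. Send $X^\nu$ to the tuple of the sums $\nu_i+\cdots+\nu_m$, for $i=1,\dots,m$. This identifies the strongly stable ideals with the final segments of
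$$T_m=\{x\in\Nn^m:x_1\geq\cdots\geq x_m\}.$$

\begin{proof}[Proof of Theorem C \textup{(2)}]
Taking coordinatewise suprema identifies $\widehat{T_m}$ with the set of weakly decreasing $m$-tuples in $\omega+1$. So $Q=B_m\cup\dots\cup B_1$, where $B_k\cong T_k$ consists of the tuples with exactly $k$ finite entries. As $\Nn^k$ is a union of $k!$ copies of $T_k$, we have $\ot(T_k)=\omega^k$. Hence $B_1$ is a line of weight $1$, and $B_k$ is thick of weight $\omega^{k-1}$ for $k\geq2$, by Lemma~\ref{locally-finite}. The last coordinate is finite on $Q$ and unbounded on each $B_k$. So $(B_m,\dots,B_1)$ is a stack.
\end{proof}

\subsection*{Hilbert functions.}
A monomial ideal is a \emph{lex-segment ideal} if its monomials of each degree form a final segment in the lexicographic ordering. By Macaulay's Theorem (see \cite[Section~4.2]{BH}), each member of $\cH_m$ comes from exactly one lex-segment ideal. Hence $\cH_m$ is isomorphic to the set of these ideals.

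\begin{proof}[Proof of Theorem C \textup{(3)}]
Let $L$ be $\Nn^{m-1}$ with the lexicographic ordering, so $L\cong\omega^{m-1}$. Send $X^\nu$ to the pair $(\abs\nu,(\nu_1,\dots,\nu_{m-1}))$. This identifies the monomials with the elements of
$$S=\{(n,\xi)\in\Nn\times L:\abs\xi\leq n\}.$$
Multiplication by a variable is a step upwards in $S$, and multiplication by $X_m$ changes $n$ only. So the lex-segment ideals correspond to the final segments of $S$.

The set $S$ is locally finite. Its type is at most $\omega\otimes\omega^{m-1}=\omega^m$, and sorting first by $\xi$ shows that equality holds. So $S$ is thick of weight $\omega^{m-1}$. A directed initial segment of $S$ on which $n$ is bounded is finite, hence of the form $\dn x$. One on which $n$ is unbounded has the form $\{(n,\xi)\in S:\xi\in L'\}$, where $L'$ is a non-empty initial segment of $L$. Thus $Q$ consists of a copy of $S$ and a line of weight $m-1$. No element of the line is below an element of the copy of $S$, and neither cell has an upper bound in $Q$. So they form a stack with $r=\omega^{m-1}+(m-1)$.
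\end{proof}

\end{document}
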